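\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\ee}{{\rm e}}

\title{A short proof of boundary feedback stabilization for
the isothermal Euler equations with uncertain boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The demand at the end of a gas pipeline is not known in advance.
Gugat and Schultz proved that a Neumann velocity feedback at the opposite
end nevertheless stabilizes a small stationary flow locally: if the noise
in the demand decays in $H^1$ at a sufficiently large exponential rate,
then a time-averaged Lyapunov function decays exponentially.

We give a short, self-contained proof of their theorem with the same
hypotheses and the same constants. In characteristic variables the
quasilinear wave equation for the velocity splits into two scalar transport
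equations with a common source, and the integrand of the Lyapunov function
is a weighted sum of two squares. The decay follows from the energy identity
for a scalar transport equation, and one algebraic formula handles both ends
of the pipe.
\end{abstract}

\section{Introduction}

The operator of a gas pipeline can control the inlet, but the flow at the
outlet is decided by the customers. Gugat and Schultz \cite{GS} model this
by a perturbation $b(t,\omega)$ of the outlet velocity, where the scenario
$\omega$ is unknown. They suppose that $b(\cdot,\omega)$ is of class $C^2$
and that, for some $T>T_p>0$, $\nu>0$ and $C_\nu>0$,
\begin{equation}
\label{noise}
\int_{t-T_p}^{t} \big(b(\tau,\omega)^2+b_t(\tau,\omega)^2\big)\,d\tau
\le C_\nu\,\ee^{-\nu t}
\qquad\text{for } t\in(T_p,T).
\end{equation}
Their main result, \cite[Theorem 4.1]{GS}, gives explicit conditions under
which a Neumann feedback makes a certain Lyapunov function decay at an
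explicit rate. How much computation does this result need?

In \cite{GS} the Lyapunov function is differentiated along a second-order
quasilinear equation. Repeated integration by parts leaves a dissipation
term, two boundary terms and an integral of seven further terms, two of
which contain a nonlinearity that is expanded into eight. The dissipation
is compared with the Lyapunov function by a chain of inequalities, and the
boundary term at the outlet is estimated after integration in time.

We show that the same Lyapunov function is diagonal in characteristic
variables, and that most of these computations are then unnecessary.
The equation becomes a pair of scalar transport equations, whose source has
three coefficients to be estimated. The decay rate is read off by comparing
two scalar weights. The flux is a difference of two squares, and the two
squared quantities are exactly those that the two boundary conditions
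prescribe.

The closest earlier work besides \cite{GS} is that of Gugat, Leugering and
Wang \cite{GLW} on the case $b=0$. It contains the function $E_1$ below and
analyzes it as a quadratic form in $(u_t,u_x)$. It also contains a version of
the condition $k(a-v)\ge1$, and the upper bound for $E_1$ that corresponds
to our inequality (\ref{weights}).

The tools that we use are classical. Characteristic decompositions of the
derivatives of a solution appear in John \cite{John}, and Greenberg and Li
\cite{GL} used characteristics to study boundary damping. Lyapunov functions
that are exponentially weighted sums of squares of Riemann invariants were
constructed by Coron, d'Andr\'ea-Novel and Bastin \cite{CAB}; see \cite{DGL}
for gas flow and \cite{BSGB} for the linear wave equation. Input-to-state
stability of hyperbolic systems is studied in \cite{PM} and, for quasilinear
systems in sup norms, in \cite{BCH}. These results concern other functionals
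and do not supply the explicit estimate of \cite{GS}. Our proof does not
invoke any of them.

\section{The model for the gas flow}

The density $\rho>0$ and the mass flux $q$ in a pipe $[0,L]$ obey the
isothermal Euler equations
\[
\rho_t+q_x=0,\qquad
q_t+\Big(\frac{q^2}{\rho}+a^2\rho\Big)_x=-\frac{\theta}{2}\,\frac{q|q|}{\rho},
\]
with sound speed $a>0$ and friction coefficient $\theta\ge0$.
As in \cite{GLW,GS}, we work with the resulting equation for the velocity
$v=q/\rho$,
\begin{equation}
\label{wave}
v_{tt}+2vv_{tx}-(a^2-v^2)v_{xx}
=-2v_tv_x-2vv_x^2-\tfrac32\theta v|v|v_x-\theta|v|v_t .
\end{equation}
For $v\ge0$ the product rule shows that (\ref{wave}) is the same as
\begin{equation}
\label{div}
\Big(v_t+vv_x+\tfrac{\theta}{2}v^2\Big)_t
+\Big(vv_t-(a^2-v^2)v_x+\tfrac{\theta}{2}v^3\Big)_x=0 .
\end{equation}
Physically, the two brackets are $-a^2(\ln\rho)_x$ and $a^2(\ln\rho)_t$,
see \cite[Section 2]{GLW}.

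As in \cite{GS}, a stationary state is a solution $\bar u$ on $[0,L]$ of
\begin{equation}
\label{stat}
(a^2-\bar u^2)\,\bar u_x=\tfrac{\theta}{2}\,\bar u^3,\qquad 0<\bar u<a .
\end{equation}
It is smooth and nondecreasing. With a feedback parameter $k>0$, the
closed-loop system for the deviation $u=v-\bar u$ is
\begin{equation}
\label{sys}
\left\{
\begin{array}{l}
v=\bar u+u \text{ solves (\ref{wave}) on } [0,T]\times[0,L],\\[2pt]
u(0,x)=\varphi(x),\quad u_t(0,x)=\psi(x),\\[2pt]
u_x(t,0)=k\,u_t(t,0),\quad u(t,L)=b(t,\omega).
\end{array}
\right.
\end{equation}
This is the system of \cite{GS}, where the first line is written out in
terms of $u$. From now on $\omega$ is fixed and omitted, and $v$ always
denotes $\bar u+u$.

\section{Well-posedness}

By \cite[Theorem 3.1]{GS}, for every $T>0$ there are $\varepsilon_0(T)>0$
and $C_T>0$ with the following property. If the data satisfy the
$C^2$-compatibility conditions at $(0,0)$ and $(0,L)$ and
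\[
D:=\max\{\|\varphi\|_{C^2},\|\psi\|_{C^1},\|b\|_{C^2}\}\le\varepsilon_0(T),
\]
then (\ref{sys}) has a unique $C^2$-solution, and $\|u\|_{C^2}\le C_TD$.

The decay theorem of \cite{GS} assumes data so small that this solution
satisfies the bounds (\ref{usmall}) below. We prove the decay for every
$C^2$-solution with these bounds, so the existence result is not used
in the proof.

\section{Exponential decay}

Put $h(x)=\ee^{-x/L}$ and, following \cite{GLW,GS},
\begin{equation}
\label{E1}
E_1(t)=\int_0^L \Big(k\big[u_t^2+(a^2-v^2)u_x^2\big]
-2h\,u_x(u_t+vu_x)\Big)\,dx .
\end{equation}
We use the constants
\[
M_1=\min\Big\{\tfrac34ka^2-a-1,\;k-1\Big\},\qquad K_1=\frac{1+2L^2}{M_1},
\]
where $M_1>0$ is assumed throughout, as it is in the definition of $K_1$
in \cite{GS}. We also write
\[
z=\big(u^2+u_x^2+u_t^2\big)^{1/2}.
\]
The first lemma says that $E_1$ and $b$ control the state. Its argument is
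taken from \cite{GS}.

\begin{lemma}
\label{norm}
If $u$ solves (\ref{sys}) and $0\le v\le a/2$, then
\[
\int_0^L z^2\,dx\le K_1E_1(t)+2L\,b(t)^2 .
\]
\end{lemma}

\noindent{\bf Proof.}
We have $a^2-v^2\ge\frac34a^2$, $2hv\le a$ and $2h|u_tu_x|\le u_t^2+u_x^2$.
So the integrand in (\ref{E1}) is at least $M_1(u_t^2+u_x^2)$.
From $u=b-\int_x^Lu_x$ and the Cauchy--Schwarz inequality we get
$\int_0^Lu^2\,dx\le2Lb^2+2L^2\int_0^Lu_x^2\,dx$.
Together these give the claim. \hfill$\Box$

\medskip

The Lyapunov function of \cite{GS} is
\[
E(t)=\int_{t-T_p}^tE_1(\tau)\,d\tau,\qquad t\in[T_p,T].
\]

\begin{theorem}[Gugat and Schultz]
\label{decay}
Let $L>0$, $\lambda\in(\frac12,1)$, $T>T_p>0$ and
\begin{equation}
\label{klarge}
k\ge\max\Big\{1,\;\frac43\Big(\frac1a+\frac1{a^2}\Big),\;
\frac1{\lambda a}\Big\}.
\end{equation}
Set
\begin{gather*}
C_0=12k+4(k+1)\Big(18+13\theta+\frac{8+6\theta}{a^2}\Big)+10,\\
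\mu=\frac1{4\ee Lk},\qquad
\varepsilon=\min\Big\{1,\;\frac{\mu}{C_0K_1}\Big\}.
\end{gather*}
Let $\bar u$ be a stationary state and $u\in C^2([0,T]\times[0,L])$ a
solution of (\ref{sys}) such that, at all points,
\begin{gather}
\label{ubarsmall}
\bar u\le\min\Big\{\varepsilon,\;\frac1{4k\ee},\;(1-\lambda)\frac a2\Big\},
\qquad \bar u_x\le\varepsilon,\\
\label{usmall}
|u|\le\min\Big\{\bar u(0),\;\frac1{4k\ee},\;(1-\lambda)\frac a2\Big\},
\qquad \max\{|u|,|u_x|,|u_t|\}\le\varepsilon .
\end{gather}
Suppose that (\ref{noise}) holds with $\delta:=\nu-\mu>0$, and set
\[
C_g=\Big(\frac43\,\ee a^2k^2+\frac1{2\ee K_1k}\Big)C_\nu .
\]
Then
\begin{equation}
\label{main1}
E(t)\le\ee^{-\mu(t-T_p)}\Big[E(T_p)+\frac{C_g}{\delta}\Big]
\qquad\text{for } t\in[T_p,T].
\end{equation}
If in addition $b$ vanishes on $[T-T_p,T]$, then
\begin{equation}
\label{main2}
\|u\|^2_{H^1((T-T_p,T)\times(0,L))}
\le K_1\,\ee^{-\mu(T-T_p)}\Big[E(T_p)+\frac{C_g}{\delta}\Big].
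\end{equation}
\end{theorem}

\begin{remark}
Without using (\ref{noise}), we shall prove that at every time
\begin{equation}
\label{iss}
E_1'(t)\le-\mu E_1(t)+\ee a^2k^2\,b_t(t)^2+\frac{b(t)^2}{2\ee K_1k}.
\end{equation}
Thus $E_1$ is an input-to-state Lyapunov function for the input $(b,b_t)$
as long as (\ref{usmall}) holds. The time average enters only in the last step.
\end{remark}

\begin{remark}
The proof uses neither the bounds by $1/(4k\ee)$ nor the bound on $|u_t|$.
It also allows $C_0$ to be replaced by the smaller number
$(k+1)(50+26\theta)$, and the factor $\frac43$ in $C_g$ by $1$.
\end{remark}

For the proof we introduce speeds, characteristic variables and weights:
\[
c_\pm=a\pm v,\qquad r_\pm=u_t\mp c_\mp u_x,\qquad p_\pm=kc_\pm\pm h .
\]
Since $c_++c_-=2a$ and $c_+c_-=a^2-v^2$, we have
\begin{align}
\label{linear}
\frac{c_+r_++c_-r_-}{2a}&=u_t,&
\frac{p_+r_++p_-r_-}{2a}&=ku_t-hu_x,\\
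\label{quadratic}
\frac{c_+r_+^2+c_-r_-^2}{2a}&=u_t^2+(a^2-v^2)u_x^2,&
\frac{r_+^2-r_-^2}{2a}&=-2u_x(u_t+vu_x).
\end{align}
Comparing (\ref{quadratic}) with (\ref{E1}), we find the diagonal form
\begin{equation}
\label{diagonal}
E_1=\int_0^L\eta\,dx,\qquad \eta=\frac{p_+r_+^2+p_-r_-^2}{2a}.
\end{equation}
The next lemma gives the equations for $r_\pm$.

\begin{lemma}
\label{transport}
Let $u$ be a $C^2$-solution of (\ref{sys}) with $|u|\le\bar u\le a/2$ and
$\max\{\bar u,\bar u_x\}\le\varepsilon\le1$. Then
\begin{equation}
\label{req}
(r_\pm)_t\pm(c_\pm r_\pm)_x=G
\end{equation}
with the same function $G$ for both signs, and
$|G|\le(19+13\theta)\,\varepsilon z$.
\end{lemma}

\noindent{\bf Proof.}
We have $r_\pm=u_t+vu_x\mp au_x$ and
$\pm c_\pm r_\pm=vu_t-(a^2-v^2)u_x\pm au_t$.
As $u_{xt}=u_{tx}$, equation (\ref{req}) holds with
\[
G=(u_t+vu_x)_t+\big(vu_t-(a^2-v^2)u_x\big)_x .
\]
Subtract this from (\ref{div}), which applies because $v\ge0$, and eliminate
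$a^2\bar u_x$ by (\ref{stat}). The result is
\begin{align*}
-G&=\Big(v\bar u_x+\tfrac\theta2v^2\Big)_t
+\Big((v^2-\bar u^2)\bar u_x+\tfrac\theta2(v^3-\bar u^3)\Big)_x\\
&=\big[\bar u_x+\theta v\big]u_t
+\big[2v\bar u_x+\tfrac32\theta v^2\big]u_x
+\big[2\bar u_x^2+(v+\bar u)(\bar u_{xx}+\tfrac32\theta\bar u_x)\big]u .
\end{align*}
Differentiating (\ref{stat}) and eliminating $\theta$ gives
\[
0\le\bar u\,\bar u_{xx}
=\Big(3+\frac{2\bar u^2}{a^2-\bar u^2}\Big)\bar u_x^2\le4\bar u_x^2 .
\]
Since $0\le v\le2\bar u$, the three square brackets are therefore
nonnegative and at most $(1+2\theta)\varepsilon$, $(4+6\theta)\varepsilon$
and $(14+5\theta)\varepsilon$, respectively. Adding these bounds proves the
lemma. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{decay}.}
We have $|u|\le\bar u(0)\le\bar u$, and hence
$0\le v\le2\bar u\le(1-\lambda)a\le a/2$. So both lemmas apply.
Moreover $kc_\pm\ge k\lambda a\ge1\ge h$ by (\ref{klarge}), which gives
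\begin{equation}
\label{weights}
0\le p_\pm\le2kc_\pm .
\end{equation}

\smallskip\noindent{\it The energy identity.}
Multiply (\ref{req}) by $2p_\pm r_\pm$. Omitting the index $\pm$, we obtain
\begin{align*}
(pr^2)_t\pm(cpr^2)_x
&=2prG+\big(p_t\pm(cp_x-c_xp)\big)r^2\\
&=2prG\pm(ku_t-hv_x)\,r^2+h_x\,c\,r^2 ,
\end{align*}
where we used $p=kc\pm h$, $c_t=\pm u_t$ and $c_x=\pm v_x$.
Since $h_x\le-1/(\ee L)=-4k\mu$, inequality (\ref{weights}) yields
$h_xc\le-2\mu p$. Add the identities for the two signs and divide by $2a$.
By (\ref{linear})--(\ref{diagonal}),
\begin{equation}
\label{local}
\eta_t+\Phi_x\le-2\mu\eta+R,
\end{equation}
where
\begin{align*}
\Phi&=\big(c_+p_+r_+^2-c_-p_-r_-^2\big)/(2a),\\
R&=2(ku_t-hu_x)\,G-2(ku_t-hv_x)\,u_x\,(u_t+vu_x).
\end{align*}

\smallskip\noindent{\it The remainder.}
Because $|u_x|\le\varepsilon$, $|v_x|\le2\varepsilon$ and $0\le v\le2$,
\[
|ku_t-hu_x|\le(k+1)z,\quad
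|(ku_t-hv_x)u_x|\le2(k+1)\varepsilon z,\quad
|u_t+vu_x|\le3z .
\]
With Lemma \ref{transport} we get
$|R|\le(k+1)(50+26\theta)\varepsilon z^2\le C_0\varepsilon z^2\le\mu z^2/K_1$.
Lemma \ref{norm} and $2L\mu=1/(2\ee k)$ now give
\begin{equation}
\label{rest}
\int_0^LR\,dx\le\mu E_1+\frac{b^2}{2\ee K_1k}.
\end{equation}

\smallskip\noindent{\it The two ends of the pipe.}
In the expression
\[
c_+c_-(p_+r_++p_-r_-)^2-p_+p_-(c_+r_++c_-r_-)^2
\]
the mixed terms cancel, and $(c_-p_+-c_+p_-)\,2a\Phi=4a^2h\Phi$ remains.
By (\ref{linear}) this says that
\begin{equation}
\label{flux}
h\,\Phi=c_+c_-\,(ku_t-hu_x)^2-p_+p_-\,u_t^2 .
\end{equation}
Here $c_+c_->0$ and $0\le p_+p_-=k^2a^2-(kv+h)^2\le k^2a^2$.
At $x=0$ we have $h=1$, so the feedback law makes the first square vanish.
At $x=L$ we have $h=1/\ee$ and $u_t=b_t$. Hence
\begin{equation}
\label{ends}
\Phi(t,0)\le0,\qquad \Phi(t,L)\ge-\ee a^2k^2\,b_t(t)^2 .
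\end{equation}

\smallskip\noindent{\it Integration.}
Integrating (\ref{local}) over $[0,L]$ and inserting (\ref{rest}) and
(\ref{ends}) proves (\ref{iss}). We finish as in \cite{GS}.
For $t\in(T_p,T)$, (\ref{iss}) and (\ref{noise}) imply
\[
E'(t)=\int_{t-T_p}^tE_1'(\tau)\,d\tau\le-\mu E(t)+C_g\,\ee^{-\nu t}.
\]
Thus the derivative of $\ee^{\mu(t-T_p)}E(t)$ is at most
$C_g\ee^{-\delta t}$, and integration from $T_p$ to $t$ gives (\ref{main1}).
If $b$ vanishes on $[T-T_p,T]$, then Lemma \ref{norm}, integrated over this
interval, bounds the left side of (\ref{main2}) by $K_1E(T)$.
So (\ref{main2}) follows from (\ref{main1}) with $t=T$. \hfill$\Box$

\section{Conclusions}

The theorem of Gugat and Schultz follows, with all its constants, from the
diagonal form (\ref{diagonal}), the transport equations (\ref{req}) and the
flux formula (\ref{flux}). These also explain the hypotheses. The single
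inequality $k(a-v)\ge1$ makes the weights nonnegative, produces the
dissipation rate $2\mu$ and gives the flux the right sign at the controlled
end. The smallness conditions ensure that the remainder consumes at most
half of this dissipation.

Inequality (\ref{iss}) does not depend on the form of the noise. It can
therefore also be integrated for a demand that settles slowly or not at all,
for as long as the solution satisfies (\ref{usmall}).

\end{document}
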